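# Stability of the Weinkove Yang–Mills shrinker by a pinching estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Glogić and Schörkhuber that the Weinkove soliton of the equivariant Yang–Mills heat flow is nonlinearly stable in dimensions $5\le d\le 9$. The solitons satisfy a first-order Riccati equation in space. For an arbitrary solution, the defect in that equation obeys a homogeneous scalar parabolic equation, and one explicit barrier shows that the rescaled defect decays. The proof uses no spectral analysis and no numerics, and it treats all five dimensions at once.

## 1. Introduction

Fix $5\le d\le 9$ and put
$$n=d+2,\qquad m=d-2,\qquad a=\sqrt{m/8},\qquad b=3m-2na,\qquad \beta=b/a .$$
Then
$$m=8a^2,\qquad \tfrac12<a<1,\qquad \beta=24a-2n=1-(4a-3)^2\in(0,1]. \tag{1}$$
The $SO(d)$-equivariant Yang–Mills heat flow on $\mathbb R^d\times SO(d)$ is the equation
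$$u_t=\Delta u+F(u),\qquad F(u)=3mu^2-m|x|^2u^3, \tag{2}$$
for a real radial function $u$ on $\mathbb R^n$. Weinkove's solution [W], see also Gastel [Ga], is
$$u_T(x,t)=\frac1{a|x|^2+b(T-t)}=\frac1{T-t}\,W\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad W(x)=\frac1{a|x|^2+b}.$$
Let $\kappa_0=\lfloor n/2\rfloor-1$ and $\kappa_1=\kappa_0+2$. Let $X$ be the completion of the real radial functions in $C_c^\infty(\mathbb R^n)$ under the norm
$$\|f\|_X^2=\|\nabla^{\kappa_0}f\|_2^2+\|\nabla^{\kappa_1}f\|_2^2 .$$
Here $\nabla^kf$ is the full tensor of $k$-th derivatives. By Plancherel's theorem, this is the norm used in [GS]. Constants $C$, and those implied by $\lesssim$, depend only on $d$ unless indicated otherwise.

**Theorem.** *Let $\omega=\beta^2/(4\beta^2+256)$. There are $\varepsilon_0,C>0$ with the following property. For every $v\in X$ with $\|v\|_X\le\varepsilon_0$ there is $T$, with $|T-1|\le C\|v\|_X$, such that (2) has a unique solution*
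$$u\in C([0,T),X)\cap C^1((0,T),X),\qquad u(\cdot,0)=u_1(\cdot,0)+v .$$
*The solution is smooth for $t>0$, and $u(0,t)\to\infty$ as $t\to T$. For all $t\in[0,T)$,*
$$\frac{\|u(t)-u_T(t)\|_X}{\|u_T(t)\|_X}+\frac{\|u(t)-u_T(t)\|_\infty}{\|u_T(t)\|_\infty}\le C\|v\|_X\,(T-t)^\omega . \tag{3}$$

For $v\in C_c^\infty$ the initial datum is smooth as well. Taking $M=\max(C,1)$ and $\delta\le\varepsilon_0$ therefore gives [GS, Theorem 1.1] in full. The exponent $\omega$ has not been optimised.

### Previous work

Stability was proved for $d=5$ by Donninger and Schörkhuber [DS]. Glogić and Schörkhuber [GS], building on [BDS], proved it for $5\le d\le9$. Their proof is the simplest one I know of. It has five stages:

1. Realise the linearised operator as a self-adjoint operator on a Gaussian $L^2$ space.
2. Exclude unstable eigenvalues other than the symmetry eigenvalue. This uses a supersymmetric factorisation and a Glaser–Grosse–Martin–Thirring bound, with a separate integral evaluated for each of $d=6,7,8,9$.
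3. Transfer the semigroup decay to $X$, using graph norms of fractional powers.
4. Solve a modified nonlinear equation by a Lyapunov–Perron argument.
5. Select $T$ by Brouwer's theorem.

For related equations, stage 3 has recently been shortened by a compactness argument [GKS, AKS]. Those proofs still need the spectral analysis and a fixed-point argument for the long-time evolution. The energy method of [CRS] also takes a spectral gap as input. The recent mode stability theorem without symmetry in $d=5$ [GW] refers to [GS] for the equivariant mode.

### What is new

The contribution is the proof, which needs none of the five stages. Put $s=|x|^2$. Every $u_T$ satisfies $u_s+au^2=0$, so we study the **defect**
$$q=u_s+au^2 .$$
The main observation is that $q$ satisfies a homogeneous scalar parabolic equation along the full nonlinear flow (Lemma 1). The maximum principle, with a two-term barrier, then shows that the rescaled defect decays (Proposition 3).

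Since $q$ vanishes on the whole family $\{u_T\}$, the instability caused by shifting $T$ never appears. The blowup time is read off from $u(0,t)$. One energy inequality then gives convergence in $X$.

Several ingredients have precedents.

- Auxiliary functions of the form $u_r+c(r)f(u)$ go back to Friedman and McLeod [FM].
- Proving convergence through an improving pinching estimate is the strategy of Hamilton [Ha] and Huisken [Hu].
- Recovering a solution from a first-order defect is used for harmonic maps in the critical dimension, for example in [GNT].
- The linearisation of $q$ at $W$ is, up to a factor $2|x|$, the first-order operator in the factorisation of [GS].
- Lemma 4(b) uses Strauss's radial argument [S], and the splitting of the potential in Step 4 is as in [BDS, GS].

No result of these papers is used. We use only textbook facts, stated where they are needed: three standard inequalities, local existence, and interior parabolic regularity.

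## 2. The defect

In this section radial functions are written as functions of $s=r^2$, where $r=|x|$. Thus $\Delta=4s\partial_s^2+2n\partial_s$. A smooth radial function is smooth in $s\in[0,\infty)$, because $\partial_s=(2r)^{-1}\partial_r$ preserves smooth even functions of $r$. Put
$$h(s,u)=(6m-8a)u-msu^2 .$$

**Lemma 1.** *Let $u$ be smooth and radial, and let $q=u_s+au^2$. Then*
$$\Delta u+F(u)=4sq_s+(2n-8asu)q+bu^2. \tag{4}$$
*If $u$ solves (2), then*
$$q_t=4sq_{ss}+(2n+4)q_s+\big(h(s,u)-8asq\big)q. \tag{5}$$

*Proof.* Insert $u_s=q-au^2$ and $u_{ss}=q_s-2auq+2a^2u^3$ into $\Delta u+F(u)$. The cubic terms cancel because $m=8a^2$, and the coefficient of $u^2$ is $3m-2na=b$. This is (4).

Next, $q_t=(\partial_s+2au)u_t$. The operator $\partial_s+2au$ acts on the three terms of (4) as follows:
$$\begin{aligned}
4sq_s&\longmapsto 4sq_{ss}+(4+8asu)q_s,\\
(2n-8asu)q&\longmapsto(2n-8asu)q_s+\big((4n-8)au-msu^2-8asq\big)q,\\
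bu^2&\longmapsto 2buq .
\end{aligned}$$
Add these and use $4na+2b=6m$. ∎

The barrier will be a supersolution for the operator obtained from (5) by rescaling and freezing $u$ at the soliton. For $y\ge0$ put
$$z=y+\beta,\qquad U(y)=\frac1{ay+b}=\frac1{az},\qquad \mathcal Mf=4yf''+(2n+4-y)f'+\big(h(y,U)-2\big)f .$$

**Lemma 2.** *The function $\psi=z^{-1}+64\beta^{-1}z^{-2}$ satisfies*
$$\frac1z\le\psi\le\frac1{4\omega z},\qquad 0\le y\psi'+2\psi\le2\psi,\qquad \mathcal M\psi\le-2\omega\psi .$$

*Proof.* The first claim follows from $z\ge\beta$ and $1/(4\omega)=1+64\beta^{-2}$. The second follows from $0\le y\le z$. By (1),
$$\mathcal M=4(z-\beta)\partial_z^2+(24a+4-z)\partial_z+\frac{48a-16}{z}+\frac{8\beta}{z^2}-2 .$$
Hence
$$\mathcal Mz^{-1}=-z^{-1}+(24a-12)z^{-2},\qquad \mathcal Mz^{-2}=-16\beta z^{-4}.$$
Since $a<1$,
$$\mathcal M\psi\le-\frac1z+\frac{12}{z^2}-\frac{1024}{z^4}=-\frac1{2z}-\frac{(z-16)^2(z+8)}{2z^4}\le-\frac1{2z}\le-2\omega\psi .\qquad ∎$$

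Let $u$ be a smooth radial solution of (2). At times when $u(0,t)>0$, we rescale it by its value at the origin:
$$\lambda(t)=\frac1{b\,u(0,t)},\qquad w(y,t)=\lambda\,u(\lambda y,t),\qquad p(y,t)=\lambda^2q(\lambda y,t).$$
We have $w_y+aw^2=p$ and $U'+aU^2=0$. So the difference $f=w-U$ satisfies
$$f_y+\frac2zf+af^2=p,\qquad f(0,t)=0. \tag{6}$$
Evaluating (4) at $s=0$ gives $u_t=2nq+bu^2$ there, that is,
$$\lambda'=-1-2nb\,p(0,t). \tag{7}$$
Finally, $\lambda p_t=\lambda'(yp_y+2p)+\lambda^3q_t$, so (5) becomes
$$\lambda p_t=\mathcal Mp+(\lambda'+1)(yp_y+2p)+Kp,\qquad K=h(y,w)-h(y,U)-8ayp. \tag{8}$$

**Proposition 3 (pinching).** *There is $\gamma_0>0$ with the following property. Let $u$ be a smooth radial solution of (2) for $t_0\le t<T^*$, with $sq\to0$ as $s\to\infty$, locally uniformly in $t$. Let $0<\gamma\le\gamma_0$. If*
$$0<\lambda\le1\qquad\text{and}\qquad |p|<\gamma\lambda^\omega\psi\quad\text{for all }y\ge0 \tag{9}$$
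*holds at $t=t_0$, then it holds on $[t_0,T^*)$, and $\lambda'\le-\frac12$ there.*

*Proof.* Write $\eta=\gamma\lambda^\omega$. As long as (9) holds, we have $\eta\le\gamma$, and (7) gives
$$|\lambda'+1|\le C\eta .$$
For small $\gamma_0$ this implies $\lambda'\le-\frac12$. So $u(0,t)$ increases, and the condition $0<\lambda\le1$ persists.

The ratio $p/\psi$ tends to $0$ as $y\to\infty$, locally uniformly in $t$. Hence, if (9) ever fails, there are a first time $t_1>t_0$ and a point $y_1\ge0$ at which $|p|=\eta\psi$. For $t\le t_1$ we have $|p|\le\eta\psi$ everywhere.

We first bound $K$ from above at time $t_1$. By (6),
$$(z^2f)_y\le z^2p\le C\eta z,$$
so $w-U=f\le C\eta$ for all $y\ge0$. The function $h$ is concave in its second variable. Since $0\le yU\le1/a$, its derivative in that variable satisfies
$$0<24a(2a-1)\le h_u(y,U)=6m-8a-2myU\le6m .$$
Thus $h(y,w)-h(y,U)\le h_u(y,U)f\le C\eta$. Also $|yp|\le C\eta$. Therefore $K\le C\eta$.

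Choose the sign in $P=\pm p$ so that $g=P-\eta\psi$ vanishes at $(y_1,t_1)$. Since $g\le0$ for $t\le t_1$, at this point
$$g_t\ge0,\qquad g_y\le0,\qquad yg_y=0,\qquad yg_{yy}\le0 .$$
These relations also hold when $y_1=0$. They give $\mathcal MP\le\eta\mathcal M\psi$ and $yP_y+2P=\eta(y\psi'+2\psi)$ at $(y_1,t_1)$. By (8) and Lemma 2, at that point
$$\omega\lambda'\,\eta\psi=\lambda\eta'\psi\le\lambda P_t\le(-2\omega+C\eta)\,\eta\psi .$$
Since $\lambda'\ge-1-C\eta$, we obtain $\omega\le C\eta\le C\gamma_0$. This is false if $\gamma_0$ is small. ∎

## 3. The space $X$ and local existence

We return to the variable $x\in\mathbb R^n$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $\kappa_0<n/2<\kappa_1$, the Cauchy–Schwarz inequality gives
$$\|f\|_\infty\lesssim\|\hat f\|_1\lesssim\|f\|_X. \tag{10}$$
Thus $X$ is the space of real radial functions with $\hat f\in L^1$ and $(|\xi|^{\kappa_0}+|\xi|^{\kappa_1})\hat f\in L^2$. On $X$, the Laplacian with domain $\{f\in X:\Delta f\in X\}$ is the Fourier multiplier $-|\xi|^2$. It is self-adjoint and nonpositive, and $e^{t\Delta}$ is a contraction. Taking $k=\frac{n+1}2\in[\kappa_0,\kappa_1]$, we also get
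$$\|\Delta e^{t\Delta}f\|_\infty\lesssim\big\||\xi|^{2-k}e^{-t|\xi|^2}\big\|_2\,\big\||\xi|^k\hat f\big\|_2\lesssim t^{-3/4}\|f\|_X. \tag{11}$$

**Lemma 4.** *Let $\mu_j=\langle x\rangle^{\min(j-\kappa_0,\,0)}$. For $f,g\in X$:*

(a) $\|\mu_j\nabla^jf\|_2\lesssim\|f\|_X$ *for $0\le j\le\kappa_1$.*

(b) $r^{1+i}|\nabla^if|\lesssim\|f\|_X$ *for $r\ge1$ and $0\le i\le\kappa_1/2$. The left side tends to $0$ as $r\to\infty$, uniformly for $f$ in a compact subset of $X$.*

(c) *The products $fg$ and $\langle x\rangle fg$ lie in $X$, with norms $\lesssim\|f\|_X\|g\|_X$.*

*Proof.* By density and (10), it suffices to prove the inequalities for radial $f,g\in C_c^\infty$. The last assertion in (b) then follows by covering the compact set with finitely many small balls centred at such functions.

(a) For $j\ge\kappa_0$ use Plancherel's theorem. For $j<\kappa_0$ use Hardy's inequality [MS, Theorem 9.5]:
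$$\||x|^{-l}\phi\|_2\lesssim\|\nabla^l\phi\|_2\qquad(\phi\in C_c^\infty,\ 0\le l<n/2).$$
Apply it to the components of $\nabla^jf$, with $l=\kappa_0-j$.

(b) For $r\ge1$ we have $r^{2i+2}\lesssim r^{n-1}\mu_i\mu_{i+1}$. If $i<\kappa_0$, this holds because $n-2\kappa_0\ge2$. If $i\ge\kappa_0$, it holds because $2i+2\le\kappa_1+2\le n-1$, as $n\ge7$. The function $|\nabla^if|^2$ is radial, so
$$r^{2i+2}|\nabla^if|^2(r)\le2\int_r^\infty\rho^{2i+2}|\nabla^if|\,|\nabla^{i+1}f|\,d\rho\lesssim\|\mu_i\nabla^if\|_2\,\|\mu_{i+1}\nabla^{i+1}f\|_2 .$$
Now apply (a).

(c) Let $\sigma=1$ or $\sigma=\langle x\rangle$, and let $k\in\{\kappa_0,\kappa_1\}$. We estimate $\nabla^k(\sigma fg)$ in $L^2$. On the unit ball $B_1$, use (a) and the fact that $H^{\kappa_1}(B_1)$ is a Banach algebra for $\kappa_1>n/2$ [AF, Theorem 4.39].

For $r\ge1$, the Leibniz rule gives terms bounded by $Cr^{1-l}|\nabla^if||\nabla^jg|$ with $i+j+l=k$. By symmetry assume $i\le j$, so that $i\le\kappa_1/2$. By (b), such a term is at most
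$$C\|f\|_X\,r^{j-k}|\nabla^jg|\lesssim\|f\|_X\,\mu_j|\nabla^jg| .$$
Now apply (a). ∎

We have
$$|x|^2f_1f_2f_3=\langle x\rangle f_1\cdot(\langle x\rangle f_2f_3)-f_1f_2f_3 .$$
So by (c), $F$ is the sum of a bounded quadratic map and a bounded cubic map on $X$. In particular, $F$ is Lipschitz on bounded sets. We may therefore apply the standard local existence theorem [He, §§3.3 and 3.5]:

> Let $A$ be self-adjoint and nonpositive on a Hilbert space $X$, and let $F:X\to X$ be Lipschitz on bounded sets. For each initial value in $X$, the equation $u'=Au+F(u)$ has a unique maximal solution $u\in C([0,T^*),X)\cap C^1((0,T^*),X)$ with $u(t)\in D(A)$ for $t>0$. It satisfies Duhamel's formula. If $T^*<\infty$, it is unbounded in $X$.

For (2), the condition $u(t)\in D(\Delta)$ is automatic, since $\Delta u=u_t-F(u)\in X$. So uniqueness holds in the class stated in the Theorem. The solution is continuous by (10), and $F$ is a polynomial in $(x,u)$. Interior regularity for the heat equation therefore makes $u$ smooth for $t>0$.

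The functions $u_T$ belong to this class. Indeed, $|\nabla^kW|\lesssim\langle x\rangle^{-2-k}$ for each $k$, and this bound is square integrable for $k\ge\kappa_0$. So smooth cutoffs $\chi(x/R)W$ converge in $X$, and $W\in X$. By scaling, $u_T(t)$ is locally bounded in $X$ for $t<T$. The identity
$$u_T(t)-u_T(t')=b(t-t')\,u_T(t)u_T(t')$$
and Lemma 4(c) show that $u_T\in C^1([0,T),X)$, with derivative $bu_T^2$. Its defect is zero, so it solves (2) by (4).

## 4. Proof of the Theorem

Let $\varepsilon=\|v\|_X$ be small. If $\varepsilon=0$ then $u=u_1$, so assume $\varepsilon>0$. Let $u$ be the maximal solution, defined on $[0,T^*)$.

### Step 1. The defect is small at $t=\frac12$

The difference $\varphi=u-u_1$ satisfies
$$\varphi(t)=e^{t\Delta}v+\int_0^te^{(t-t')\Delta}\big(F(u)-F(u_1)\big)(t')\,dt' .$$
As long as $t\le\frac12$ and $\|\varphi\|_X\le1$, we have $\|F(u)-F(u_1)\|_X\lesssim\|\varphi\|_X$, so Gronwall's inequality gives $\|\varphi\|_X\lesssim\varepsilon$. Hence $T^*>\frac12$. Using also (11) in Duhamel's formula, we get
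$$\sup_{0\le t\le1/2}\|\varphi(t)\|_X+\|\Delta\varphi(\tfrac12)\|_\infty\lesssim\varepsilon. \tag{12}$$

Since $u_1$ has zero defect,
$$q=\frac{\varphi_r}{2r}+a\varphi\,(u+u_1).$$
At $t=\frac12$, the divergence theorem on balls gives $|\varphi_r|/r\le\|\Delta\varphi\|_\infty/n\lesssim\varepsilon$. Use this and (10) for $r\le1$, and Lemma 4(b) for $r\ge1$. The result is
$$|q|\lesssim\frac{\varepsilon}{1+s}\qquad\text{at }t=\tfrac12 .$$
Also $\lambda(\frac12)=\frac12+O(\varepsilon)$, by (10) and (12). Since $\psi\ge1/z$, condition (9) holds at $t_0=\frac12$ with $\gamma=C\varepsilon$.

By Lemma 4(b), $sq=\frac12ru_r+ar^2u^2$ tends to $0$ as $r\to\infty$, locally uniformly in $t$. So Proposition 3 applies. Together with (7), it gives
$$0<\lambda\le1,\qquad\lambda'\le-\tfrac12,\qquad \sup_y|p|+|\lambda'+1|\lesssim\varepsilon\lambda^\omega\qquad\text{on }[\tfrac12,T^*). \tag{13}$$

### Step 2. The blowup time

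By (13), $T^*-t\le2\lambda(t)$ on $[\frac12,T^*)$. In particular $T^*$ is finite. Define
$$T=T^*+\lim_{t\uparrow T^*}\lambda(t)\ \ge\ T^*,\qquad \tau=T-t .$$
For $\frac12\le t<T^*$, since $\lambda$ decreases,
$$|\tau-\lambda(t)|=\Big|\int_t^{T^*}(\lambda'+1)\,dt'\Big|\lesssim\varepsilon\lambda(t)^{1+\omega}.$$
Hence $\theta=\tau/\lambda$ satisfies
$$\tfrac12\le\theta\le2,\qquad|\theta-1|\lesssim\varepsilon\tau^\omega. \tag{14}$$
Taking $t=\frac12$ gives $|T-1|\lesssim\varepsilon$. We show below that $T=T^*$.

### Step 3. Convergence on balls

For $0\le t<T^*$ put
$$\Phi(x,t)=\tau\,(u-u_T)(\sqrt\tau\,x,t).$$
For $t\ge\frac12$ this equals $\theta\,w(\theta|x|^2,t)-U(|x|^2)$.

Let $R\ge1$. By (6), (13) and (14), the function $f=w-U$ vanishes at $y=0$ and satisfies $|f_y|\lesssim\varepsilon\tau^\omega+|f|$ as long as $|f|\le1$. If $\varepsilon$ is small in terms of $R$, Gronwall's inequality gives $|f|\le C_R\,\varepsilon\tau^\omega$ on $[0,2R^2]$. With (14), we obtain
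$$\|\Phi(t)\|_{L^\infty(B_R)}\le C_R\,\varepsilon\tau^\omega\qquad\text{on }[\tfrac12,T^*). \tag{15}$$
We will use this for a single $R$, depending only on $d$.

### Step 4. Convergence in $X$

Put
$$E(t)=\|\Phi(t)\|_X^2=\sum_{k\in\{\kappa_0,\kappa_1\}}\tau^{k+2-n/2}\|\nabla^k(u-u_T)\|_2^2,\qquad D(t)=\|\nabla^{\kappa_1+1}\Phi(t)\|_2 .$$
For $t>0$, the function $E$ is $C^1$, and $D$ is finite because $\Delta\Phi\in X$. We have $k+2-\frac n2\ge\frac12$ for both values of $k$, and $(\Delta\Phi,\Phi)_X\le-D^2$. Differentiating the sum, using (2) and rescaling therefore gives
$$\tau E'\le-\tfrac12E-2D^2+2\sqrt E\,\|F(W+\Phi)-F(W)\|_X. \tag{16}$$

Let $V=6mW-3m|x|^2W^2$. By Lemma 4(c), whenever $E\le1$,
$$\|F(W+\Phi)-F(W)\|_X\le\|V\Phi\|_X+CE .$$
Since $|\nabla^lV|\lesssim\langle x\rangle^{-2-l}$, the Leibniz rule gives
$$|\nabla^k(V\Phi)|\lesssim\langle x\rangle^{-2}\sum_{j\le k}\mu_j|\nabla^j\Phi|,\qquad k\in\{\kappa_0,\kappa_1\}.$$
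By Lemma 4(a), with $C$ independent of $R$,
$$\|V\Phi\|_X\le CR^{-2}\sqrt E+C\|\Phi\|_{H^{\kappa_1}(B_R)} .$$
Fix $R$ so that $CR^{-2}\le\frac1{16}$. The interpolation inequality on a ball [AF, Theorem 5.2] states that, for every $\nu>0$,
$$\|\Phi\|_{H^{\kappa_1}(B_R)}\le\nu\|\nabla^{\kappa_1+1}\Phi\|_{L^2(B_R)}+C_{\nu,R}\|\Phi\|_{L^2(B_R)} .$$
Choosing $\nu$ small and using (15), we get, for $t\ge\frac12$,
$$\|V\Phi\|_X\le\tfrac1{16}\sqrt E+\tfrac14D+C\varepsilon\tau^\omega .$$

Insert this into (16), and use $\frac12\sqrt E\,D\le2D^2+\frac1{32}E$. For a small constant $c=c(d)>0$, we obtain
$$\tau E'\le-\tfrac{11}{32}E+C\varepsilon\tau^\omega\sqrt E+CE^{3/2}\le-\tfrac14E+C\varepsilon^2\tau^{2\omega}$$
whenever $t\ge\frac12$ and $E\le c$. Since $2\omega\le\frac18$, the function $G=\tau^{-2\omega}E$ then satisfies
$$\tau G'\le-\tfrac18G+C\varepsilon^2. \tag{17}$$

On $[0,\frac12]$, the quantity $\tau$ is comparable to $1$, and
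$$u-u_T=\varphi+b(T-1)u_1u_T .$$
So $G\lesssim\varepsilon^2$ there, by (12), Step 2 and Lemma 4(c). For $t\ge\frac12$, inequality (17) gives $G\le\max\{G(\frac12),8C\varepsilon^2\}$ as long as $E\le c$. For small $\varepsilon$ this bound forces $E\le c/2$, so by continuity it holds up to $T^*$. Thus
$$\|\Phi(t)\|_X\lesssim\varepsilon\,(T-t)^\omega\qquad\text{on }[0,T^*). \tag{18}$$

### Conclusion

If $T^*<T$, then (18) shows that $u$ is bounded in $X$ on $[0,T^*)$. This contradicts $T^*<\infty$. Hence $T^*=T$. By the definition of $T$ we then have $\lambda\to0$, so $u(0,t)=1/(b\lambda)\to\infty$ as $t\to T$.

Since $\tau\le2$, scaling gives
$$\|u-u_T\|_X^2\lesssim\tau^{n/2-2-\kappa_1}\|\Phi\|_X^2,\qquad \|u_T\|_X^2\ge\tau^{n/2-2-\kappa_1}\|\nabla^{\kappa_1}W\|_2^2 .$$
By (10), we also have
$$\frac{\|u-u_T\|_\infty}{\|u_T\|_\infty}=b\|\Phi\|_\infty\lesssim\|\Phi\|_X .$$
So (3) follows from (18). Uniqueness and smoothness were established in Section 3. ∎
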